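\documentclass[a4paper,11pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak{a}}

\title{A short proof of an upper bound of Lee-Huang-Yang order \\ for the Bose gas of hard spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study bosonic hard spheres with scattering length $\fa$ at density $\rho$. Basti, Cenatiempo, Giuliani, Olgiati, Pasqualetti and Schlein proved that, in the thermodynamic limit and for small $\rho\fa^3$, the ground state energy per particle is at most $4\pi\rho\fa\,[1+C(\rho\fa^3)^{1/2}]$. We give a short and self-contained proof of their theorem, in which the diagrammatic expansion is replaced by an integration by parts and one variance estimate. The proof works in finite volume and gives $C=100$ for all $\rho\fa^3\leq 10^{-5}$.
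\end{abstract}

\section{Introduction and Main Result}

The ground state energy of a dilute Bose gas with repulsive interactions is by now known to second order. If $\fa$ is the scattering length and $\rho$ the density, the formula of Lee, Huang and Yang \cite{LHY} states that, as $\rho\fa^3\to 0$, the energy per particle in the thermodynamic limit is
\begin{equation}\label{eq:LHY}
4\pi\rho\fa\Big[1+\frac{128}{15\sqrt{\pi}}(\rho\fa^3)^{1/2}+o\big((\rho\fa^3)^{1/2}\big)\Big]\,.
\end{equation}
Dyson \cite{Dy} obtained the first term as an upper bound for hard spheres, with a relative error of order $(\rho\fa^3)^{1/3}$, and Lieb and Yngvason \cite{LY} obtained it as a lower bound. At second order, the lower bound is due to Fournais and Solovej \cite{FS1,FS2}, whose second paper includes hard spheres. Upper bounds for suitable integrable potentials were proved in \cite{YY,BCS}; see also \cite{BOS}.

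For hard spheres, Dyson's estimate was first improved by Basti, Cenatiempo, Giuliani, Olgiati, Pasqualetti and Schlein \cite{BCGOPS}, who reduced the relative error to the correct order $(\rho\fa^3)^{1/2}$. They expand the energy and the norm of a Jastrow wave function to an order that diverges as $\rho\fa^3\to0$, estimate the diagrams with loops, and show that the trees cancel. More recently, Basti, Brooks, Cenatiempo, Olgiati and Schlein reached the sharp constant in (\ref{eq:LHY}), for hard spheres in \cite{BBCOS1} and for general potentials in \cite{BBCOS2}. This stronger result requires a longer analysis on Fock space, combining a Jastrow factor with a Bogoliubov transformation.

The purpose of this note is to give an elementary proof of the theorem of \cite{BCGOPS}. It uses no series expansion, no three-body estimate, no localization and no change of ensemble. It does not give the sharp constant of \cite{BBCOS1}.

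Let $\Lambda$ be the three-dimensional torus of side $L$, and let $|x|$ be the distance of $x\in\Lambda$ from the origin. The ground state energy of $N$ hard spheres in $\Lambda$ is
\[
E_N^{\mathrm{hs}}=\inf_{\Psi}\frac{\sum_{j=1}^N\|\nabla_{x_j}\Psi\|^2}{\|\Psi\|^2}\,,
\]
where $\Psi$ ranges over the non-zero, permutation symmetric functions in $H^1(\Lambda^N)$ with
\begin{equation}\label{eq:hard}
\Psi(x_1,\dots,x_N)=0\qquad\text{whenever } |x_i-x_j|\leq\fa \text{ for some } i\neq j\,.
\end{equation}

\begin{theorem}\label{thm:main}
Let $\rho=N/|\Lambda|$. If $0<\rho\fa^3\leq10^{-5}$ and $L\geq(\rho\fa)^{-1/2}$, then
\begin{equation}\label{eq:main}
\frac{E_N^{\mathrm{hs}}}{N}\leq4\pi\rho\fa\Big[1+100\,(\rho\fa^3)^{1/2}\Big]\,.
\end{equation}
In particular, for $0<\rho\fa^3\leq10^{-5}$, the same bound holds for the limit of $E_N^{\mathrm{hs}}/N$ as $N,L\to\infty$ with $N/|\Lambda|=\rho$.
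\end{theorem}

The existence of this limit is classical \cite{R}, and it plays no role in the proof of (\ref{eq:main}).

\section{The Trial State}

We assume the hypotheses of Theorem \ref{thm:main} throughout, and we set
\[
\ell=(16\pi\rho\fa)^{-1/2},\qquad \delta=\fa/\ell=(16\pi\rho\fa^3)^{1/2}\,.
\]
Then $\delta\leq1/20$, $L\geq7\ell$ and $N\geq(\rho\fa^3)^{-1/2}>2$. As in \cite{Dy,LSY}, we truncate the zero-energy scattering solution, defining the Lipschitz function $f:\Lambda\to[0,1]$ by
\begin{equation}\label{eq:f}
f(x)=\begin{cases}
0&\text{if } |x|\leq\fa\,,\\
(1-\delta)^{-1}\,(1-\fa/|x|)&\text{if } \fa\leq|x|\leq\ell\,,\\
1&\text{if } |x|\geq\ell\,.
\end{cases}
\end{equation}

\begin{lemma}\label{lm:u}
The function $u=1-f^2$ takes values in $[0,1]$ and satisfies
\[
\rho\|u\|_1\leq\frac14\,,\qquad \rho\|u\|_2^2\leq\delta\,,\qquad \frac{\|u\|_1}{|\Lambda|}\leq\delta\,.
\]
\end{lemma}

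\begin{proof}
We have $u(x)\leq2(1-f(x))\leq2\fa/|x|$, and $u(x)=0$ for $|x|\geq\ell$. Hence $\|u\|_1\leq4\pi\fa\ell^2$ and $\|u\|_2^2\leq16\pi\fa^2\ell$. Now use $16\pi\rho\fa\ell^2=1$ and $|\Lambda|\geq(7\ell)^3$.
\end{proof}

For $0\leq n\leq N$ we introduce the Bijl-Dingle-Jastrow functions \cite{B,D,J}
\[
\Psi_n(x_1,\dots,x_n)=\prod_{1\leq i<j\leq n}f(x_i-x_j)\,,\qquad Z_n=\|\Psi_n\|^2,
\]
with $\Psi_0=\Psi_1=1$ and $Z_0=1$. The torus and the function $f$ are the same for all $n$. Since $N$ balls of radius $\fa$ cannot cover $\Lambda$, one can place $n$ points, one after the other, at mutual distances larger than $\fa$; thus $Z_n>0$. Our trial state is $\Psi_N$, which is symmetric and Lipschitz and satisfies (\ref{eq:hard}).

For $n\geq2$ we write $\Psi_n=f(x_1-x_2)\,\Phi_n$, where $\Phi_n$ is the product over all pairs other than $(1,2)$, and we define
\begin{equation}\label{eq:g}
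g_n(x_1-x_2)=\frac{|\Lambda|^2}{Z_n}\int\Phi_n^2(x_1,\dots,x_n)\,dx_3\dots dx_n\,.
\end{equation}
The right side depends only on $x_1-x_2$ by translation invariance, and $g_n$ is non-negative and Lipschitz. Under the probability density $\Psi_n^2/Z_n$, each particle is uniformly distributed on $\Lambda$, and each pair of particles has the joint density
\begin{equation}\label{eq:pair}
|\Lambda|^{-2}f^2(x-y)\,g_n(x-y)\,.
\end{equation}
The theorem follows from two propositions, proved in Sections \ref{sec:energy} and \ref{sec:g}.

\begin{prop}\label{prop:energy}
The energy per particle of $\Psi_N$ satisfies
\[
\frac{1}{NZ_N}\sum_{j=1}^N\|\nabla_{x_j}\Psi_N\|^2\leq\frac{4\pi\rho\fa}{1-\delta}\,\|g_N\|_\infty\,.
\]
\end{prop}

\begin{prop}\label{prop:g}
For all $2\leq n\leq N$, we have $\|g_n\|_\infty\leq1+12\delta$.
\end{prop}

Indeed, since $\delta\leq1/20$, the two propositions give
\[
\frac{E_N^{\mathrm{hs}}}{N}\leq4\pi\rho\fa\,\frac{1+12\delta}{1-\delta}\leq4\pi\rho\fa\,(1+14\delta)\,.
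\]
As $14\sqrt{16\pi}<100$, this proves Theorem \ref{thm:main}.

\medskip

Let us describe the ideas and their origin. The use of a Jastrow function with $\ell$ a small multiple of $(\rho\fa)^{-1/2}$ is taken from \cite{BCGOPS}. Prop.~\ref{prop:energy} rests on the Jackson-Feenberg identity \cite{JF} from the theory of quantum liquids, which expresses the kinetic energy of a Jastrow function through the pair distribution alone. For the choice (\ref{eq:f}), the identity integrates $g_N$ against a positive measure, so an upper bound on $g_N$ is all we need.

For Prop.~\ref{prop:g}, we express $g_{n+2}$ through the weight $W$ for inserting one more particle into the $n$-particle system. This is the insertion method of Widom \cite{W}; the same weight appears in \cite{BBCOS1}, as the square of the operator $J(x)$. By Cauchy-Schwarz, $g_{n+2}$ is essentially bounded by $\langle W^2\rangle/\langle W\rangle^2$. Comparing $W$ with $1$ would produce an error $\rho\|u\|_1$, which leads to Dyson's exponent $1/3$. The ratio, however, differs from $1$ only through the fluctuations of $W$, and these are controlled by $\rho\|u\|_2^2$ and by an upper bound on $g_n$. The estimate therefore reproduces itself from $n$ to $n+2$. For grand canonical repulsive gases, variance bounds of the same size follow from the Poincar\'e inequality of \cite{KL,BCDP}, and a different recursion was used in place of the cluster expansion in \cite{MP}. The proofs below do not rely on any of these works.

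\section{Proof of Proposition \ref{prop:energy}}\label{sec:energy}

By symmetry, the energy per particle is $\|\nabla_{x_1}\Psi_N\|^2/Z_N$. We abbreviate $f_{12}=f(x_1-x_2)$, $\Phi=\Phi_N$ and $\nabla_1=\nabla_{x_1}$. By the product rule, $\nabla_1\Psi_N$ is the sum of $\Phi\,\nabla_1f_{12}$ and of the $N-2$ terms obtained from it by exchanging $x_2$ with one of $x_3,\dots,x_N$. All these terms have the same inner product with $\nabla_1\Psi_N$. Therefore
\[
\begin{split}
\|\nabla_1\Psi_N\|^2&=(N-1)\int_{\Lambda^N}\nabla_1f_{12}\cdot\Phi\,\nabla_1(f_{12}\Phi)\\
&=\frac{N-1}{2}\int_{\Lambda^N}\nabla_1f_{12}\cdot\Big[\Phi^2\,\nabla_1f_{12}+\nabla_1(f_{12}\Phi^2)\Big]\,,
\end{split}
\]
where the second step is again the product rule. Since all functions are Lipschitz, $\nabla_1$ commutes with the integration over $x_3,\dots,x_N$. With (\ref{eq:g}), we arrive at the Jackson-Feenberg identity in the weak form
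\begin{equation}\label{eq:JF}
\frac{\|\nabla_1\Psi_N\|^2}{Z_N}=\frac{N-1}{2|\Lambda|}\Big[\int_\Lambda g_N\,|\nabla f|^2\,dx+\int_\Lambda\nabla f\cdot\nabla(fg_N)\,dx\Big]\,.
\end{equation}
The gradient of $f$ equals $(1-\delta)^{-1}\fa\,x/|x|^3$ for $\fa<|x|<\ell$ and vanishes outside this shell. Moreover, $f=0$ on the inner sphere and $f=1$ on the outer one. For every Lipschitz function $h$, polar coordinates thus give
\[
\int_\Lambda\nabla f\cdot\nabla(fh)\,dx=\frac{\fa}{1-\delta}\int_{\mathbb{S}^2}\int_\fa^\ell\partial_r\big[(fh)(r\omega)\big]\,dr\,d\omega=\frac{\fa}{1-\delta}\int_{\mathbb{S}^2}h(\ell\omega)\,d\omega\,.
\]
Taking $h=1$ and $h=g_N$, we see that each of the two integrals in (\ref{eq:JF}) is at most $4\pi\fa(1-\delta)^{-1}\|g_N\|_\infty$. Since $(N-1)/|\Lambda|\leq\rho$, the proposition follows. \qed

\section{Proof of Proposition \ref{prop:g}}\label{sec:g}

Fix $0\leq n\leq N-2$. If $n\geq2$, assume that $g_n\leq1+12\delta$; if $n=0$ or $n=1$, assume nothing. We will show that $g_{n+2}\leq1+12\delta$. By induction, this proves the proposition.

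Let $\langle\,\cdot\,\rangle$ be the expectation with respect to the probability density $\Psi_n^2/Z_n$, in the variables $x_1,\dots,x_n$. For $x\in\Lambda$, set
\[
W_x=\prod_{j=1}^n\big(1-u(x_j-x)\big)\in[0,1]\,.
\]
By translation invariance, every $W_x$ has the same distribution as $W=W_0$. Since $\Phi_{n+2}^2(x,y,x_1,\dots,x_n)=W_xW_y\,\Psi_n^2(x_1,\dots,x_n)$, the definition (\ref{eq:g}) reads
\[
g_{n+2}(x-y)=\frac{\langle W_xW_y\rangle}{|\Lambda|^{-2}\int\big(1-u(x'-y')\big)\langle W_{x'}W_{y'}\rangle\,dx'dy'}\,.
\]
By Cauchy-Schwarz, the numerator is at most $\langle W^2\rangle$. By $W_{x'}W_{y'}\leq1$, Jensen's inequality and Lemma \ref{lm:u}, the denominator is at least
\[
\Big\langle\Big(\frac{1}{|\Lambda|}\int W_{x'}\,dx'\Big)^2\Big\rangle-\frac{\|u\|_1}{|\Lambda|}\geq\langle W\rangle^2-\delta\,.
\]
We will see in (\ref{eq:W1}) that this is positive. Hence
\begin{equation}\label{eq:ratio}
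\|g_{n+2}\|_\infty\leq\frac{\langle W^2\rangle}{\langle W\rangle^2-\delta}\,.
\end{equation}

To estimate the two moments we compare $W$ with $e^{-S}$, where $S=\sum_{j=1}^nu(x_j)$. We also set $Q=\sum_{j=1}^nu^2(x_j)$. For $t\in[0,1]$ we have $0\leq e^{-t}-(1-t)\leq t^2/2$. Replacing the factors $1-u(x_j)$ by $e^{-u(x_j)}$ one at a time, and using that all factors lie in $[0,1]$, we find
\begin{equation}\label{eq:WS}
e^{-S}-Q/2\leq W\leq e^{-S}\,.
\end{equation}
Each $x_j$ is uniformly distributed and $n/|\Lambda|\leq\rho$, so Lemma \ref{lm:u} gives
\[
m:=\langle S\rangle=\frac{n\|u\|_1}{|\Lambda|}\leq\frac14\,,\qquad \langle Q\rangle=\frac{n\|u\|_2^2}{|\Lambda|}\leq\delta\,.
\]
If $n\geq2$, the pair density (\ref{eq:pair}) is at most $(1+12\delta)|\Lambda|^{-2}$ by the induction hypothesis. Since $u\geq0$, it follows that
\[
\langle S^2\rangle=\langle Q\rangle+\sum_{i\neq j}\langle u(x_i)u(x_j)\rangle\leq\delta+(1+12\delta)\,m^2\,.
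\]
This also holds for $n=0,1$, where the sum is empty. Thus the variance of $S$ satisfies
\begin{equation}\label{eq:var}
\big\langle(S-m)^2\big\rangle\leq\delta+12\delta\,m^2\leq2\delta\,.
\end{equation}

The second derivative of $s\mapsto e^{-2s}$ is at most $4$ on $[0,\infty)$, so that
\[
e^{-2S}\leq e^{-2m}-2e^{-2m}(S-m)+2(S-m)^2\,.
\]
Taking expectations and using (\ref{eq:WS}) and (\ref{eq:var}), we obtain
\begin{equation}\label{eq:W2}
\langle W^2\rangle\leq e^{-2m}+4\delta\,.
\end{equation}
In the other direction, (\ref{eq:WS}) and Jensen's inequality give $\langle W\rangle\geq e^{-m}-\delta/2>0$. Squaring, we obtain
\begin{equation}\label{eq:W1}
\langle W\rangle^2-\delta\geq e^{-2m}-2\delta\geq e^{-1/2}-\frac1{10}>\frac12\,.
\end{equation}
Inserting (\ref{eq:W2}) and (\ref{eq:W1}) in (\ref{eq:ratio}) yields
\[
\|g_{n+2}\|_\infty\leq\frac{e^{-2m}+4\delta}{e^{-2m}-2\delta}=1+\frac{6\delta}{e^{-2m}-2\delta}\leq1+12\delta\,,
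\]
which closes the induction. \qed

\end{document}
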